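\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main} (Main Theorem)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\type}{type}

\title{A Short Proof of Keyton's Theorem on Sequentially Bounded Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C40, 13D02, 13D40}

\begin{document}

\begin{abstract}
J. Keyton answered a question of E. Chong by finding Betti tables that force a grade $3$ ideal to be homogeneously licci but not sequentially bounded licci. We give a short proof of this theorem, over any field and in any number of variables. The original proof follows whole Betti tables through double links. We show that it is enough to follow part of the Hilbert function and a lower bound on the socle degrees.
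\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_1,\dots,x_N]$ be a standard graded polynomial ring over a field. Two proper homogeneous ideals $I$ and $K$ are \textit{directly linked} by a homogeneous complete intersection $C$ if $K=C:I$ and $I=C:K$. One calls $I$ \textit{homogeneously licci} if some chain of such links
\begin{equation}\label{chain}
I=I_0\overset{C_0}{\sim}I_1\overset{C_1}{\sim}\cdots\overset{C_{s-1}}{\sim}I_s
\end{equation}
ends in a complete intersection $I_s$. Write $\type(C)$ for the non-decreasing list of the degrees of the generators of $C$, and compare types entry by entry. If the chain can be chosen with $\type(C_0)\geq\dots\geq\type(C_{s-1})$, then $I$ is \textit{sequentially bounded licci (SBL)}.

Perfect ideals of grade $2$ and Gorenstein ideals of grade $3$ reach a complete intersection through links of the smallest possible type, by work of Gaeta and of Migliore and Nagel (see \cite{MN10}). Huneke, Migliore, Nagel, and Ulrich \cite{HMNU07} found homogeneously licci ideals that do not. The less restrictive SBL condition was introduced by Chong \cite{Chong16}, who used it to prove cases of the Eisenbud--Green--Harris conjecture. He asked in \cite{Chong15} whether it holds for every homogeneously licci ideal. Starting from the examples of \cite{HMNU07}, Keyton \cite{K22} constructed ideals with the resolution below and showed that the answer is no.

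\begin{mainthm}
Let $k$ be any field, $N\geq 3$, and $n\geq 4$. If a homogeneous ideal $J\subseteq R$ of grade $3$ has minimal graded free resolution
\begin{equation}\label{J res}
0\to\begin{matrix}R(-2n-4)\\ \oplus\\ R(-2n-7)\\ \oplus\\ R(-3n-5)\end{matrix}
\to\begin{matrix}R(-n-2)^2\\ \oplus\\ R(-n-4)\\ \oplus\\ R(-2n-3)\\ \oplus\\ R(-2n-6)^2\\ \oplus\\ R(-3n-4)\end{matrix}
\to\begin{matrix}R(-2)\\ \oplus\\ R(-n-1)^2\\ \oplus\\ R(-n-3)\\ \oplus\\ R(-2n-4)\end{matrix}
\to J\to 0,
\end{equation}
then $J$ is homogeneously licci and is not SBL.
\end{mainthm}

The hard assertion is the second, since a chain may start at any type and may repeat a type any number of times. The proof in \cite{K22}, the only earlier one we know of, determines the possible Betti tables of the ideals $I_{2j}$. Every double link creates summands that may or may not cancel, and these are settled by a long case analysis with further auxiliary links.

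We keep Keyton's plan of following the ideals $I_{2j}$ and distinguishing the links that use the quadric from those that do not. The simplification comes from recording much less about these ideals. After reducing to three variables, we retain only conditions on the Hilbert function and the absence of socle in low degrees. One lemma then limits which entries of a type can decrease, and the same lemma shows that both kinds of condition persist. No resolution of a link is computed in this part of the proof. For the first assertion we use the same first two links as Keyton. We justify their existence over finite fields as well, and we finish with an explicit link in place of the theory of Gorenstein ideals.

Section 2 recalls standard facts about links. In Section 3 we prove that $J$ is homogeneously licci and define the numerical conditions. Section 4 proves that $J$ is not SBL. Two well-known auxiliary lemmas are proved in Appendix A. Apart from basic linkage theory, we rely only on special cases of Green's restriction theorem and Gotzmann's persistence theorem, which are stated there.

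\section{Resolutions and Hilbert Functions of Links}

In this section we collect the formulas for links that we need. All ideals are homogeneous, and $\m=(x_1,\dots,x_N)$. From now on a \textit{complete intersection} is an ideal generated by a regular sequence of three forms of positive degree. We write $I_{\leq j}$ for the ideal generated by the forms of degree at most $j$ in $I$.

\begin{prop}[Ferrand's mapping cone, \cite{PS74}; see also {\cite[Lemma 2.4]{B87}}]\label{Ferrand}
Let $I$ be a perfect ideal of grade $3$, and let $F_\bullet$ be the minimal graded free resolution of $R/I$. Let $C=(c_1,c_2,c_3)\subsetneq I$ be a complete intersection, and put $a_i=\deg c_i$ and $a=a_1+a_2+a_3$. Then $C:I$ is perfect of grade $3$, is directly linked to $I$, and has a free resolution
\[
0\to F_1^*(-a)\to \begin{matrix}F_2^*(-a)\\ \oplus\\ \bigoplus_i R(a_i-a)\end{matrix}\to \begin{matrix}F_3^*(-a)\\ \oplus\\ \bigoplus_i R(-a_i)\end{matrix}\to C:I\to 0,
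\]
in which $R(-a_i)$ corresponds to the generator $c_i$. Moreover:
\begin{enumerate}[i.]
\item If $c_1,c_2,c_3$ are part of a minimal generating set of $I$, the three summands $R(a_i-a)$ cancel against summands of $F_1^*(-a)$.
\item If the Koszul relation between $c_1$ and $c_2$ is a minimal syzygy of $I$, then $R(-a_3)$ cancels against a summand of $F_2^*(-a)$, so the generator $c_3$ is redundant.
\end{enumerate}
\end{prop}

The resolution comes from dualizing the cone of a comparison map from the Koszul complex to $F_\bullet$. The cancellations occur because the relevant Koszul basis elements map to part of a basis of $F_1$ or $F_2$. To recognize the situation in ii., we use a form of the ``Koszul argument'' of \cite{K22}.

\begin{rem}\label{Koszul}
Fix minimal generating sets of an ideal and of its syzygy module, and let $f,g$ be two of the generators of the ideal. Their Koszul relation has $g$-coordinate $\pm f$. Hence $f$ lies in the ideal generated by the $g$-coordinates of the minimal syzygies of degree at most $\deg fg$. If the Koszul relation is not minimal, the syzygies of degree less than $\deg fg$ suffice. If it is minimal, then $f$ and $g$ are coprime, since a common factor could be divided out of it.
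\end{rem}

Let $h_I(i)=\dim_k(R/I)_i$ and $H_I=\sum_i h_I(i)t^i$, and abbreviate $[a]=1+t+\dots+t^{a-1}$. If $N=3$ and $C$ has type $(a_1,a_2,a_3)$, then $H_C=[a_1][a_2][a_3]$, and $R/C$ is Gorenstein with socle degree
\[
\sigma(C)=a_1+a_2+a_3-3.
\]
In the next lemma, $I$, $K$, and $I'$ are allowed to be the unit ideal.

\begin{lem}\label{duality}
Let $N=3$, let $C\subseteq I$ be a complete intersection, and put $K=C:I$.
\begin{enumerate}[i.]
\item We have $C:K=I$ and $h_I(i)+h_K(\sigma(C)-i)=h_C(i)$ for all $i$.
\item The socle of $R/I$ is nonzero in degree $i$ if and only if $K/C$ has a minimal generator of degree $\sigma(C)-i$.
\item If $D\subseteq K$ is a complete intersection, $I'=D:K$, and $\delta=\sigma(C)-\sigma(D)$, then
\begin{equation}\label{double}
t^{\delta}H_{I'}=H_I-(H_C-t^{\delta}H_D).
\end{equation}
In particular, if $C$ has degrees $a,b,c$ and $D$ has degrees $a,b,c-\delta$ with $\delta>0$, then
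\begin{equation}\label{single}
t^{\delta}H_{I'}=H_I-[a][b][\delta].
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication $(R/C)_i\times(R/C)_{\sigma(C)-i}\to(R/C)_{\sigma(C)}\cong k$ is a perfect pairing, under which $I/C$ and $K/C$ are orthogonal complements. This gives i. It also identifies $K/C$ with the graded $k$-dual of $R/I$, shifted by $\sigma(C)$, which gives ii. For iii., apply i. to both links and eliminate $h_K$.
\end{proof}

\section{Two Classes of Grade 3 Ideals}

In this section we link the ideals of the Main Theorem to a complete intersection. We then introduce a larger class of ideals, defined by the information that we will carry along a chain of links. The integer $n\geq4$ is fixed throughout.

\begin{defn}
An ideal satisfies $(\star)$ if it has grade $3$ and its minimal graded free resolution has the form (\ref{J res}).
\end{defn}

\begin{thm}[Keyton \cite{K22}]\label{thm:main}
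If $J$ satisfies $(\star)$, then (i.) $J$ is homogeneously licci, and (ii.) $J$ is not SBL.
\end{thm}

\begin{proof}[Proof of i]
Let $q,f_1,f_2,f_3,f_4$ be minimal generators of $J$, of degrees $2$, $n+1$, $n+1$, $n+3$, $2n+4$, and let $e_0,\dots,e_4$ be the corresponding basis vectors.

\medskip
\noindent\textbf{Step 1:} The generators can be chosen so that $q,f_1,f_4$ is a regular sequence.

The minimal syzygies of degree less than $2n+3$ have degrees $n+2$, $n+2$, $n+4$. Only the last can involve $f_3$, and its $f_3$-coordinate is a linear form $z$. Since $n+5<2n+3$, Remark \ref{Koszul} gives $q=yz$ for a linear form $y$.

Suppose a linear factor $\lambda$ of $q$ divides both $f_1$ and $f_2$, say $q=\lambda\mu$ and $f_i=\lambda f_i'$. Then the syzygies $\mu e_i-f_i'e_0$, for $i=1,2$, span those of degree $n+2$. The syzygy $f_2'e_1-f_1'e_2$ has degree $2n+1$ and does not involve $f_3$, so it is a combination of these two. Thus $\mu\mid f_1'$ and $q\mid f_1$, a contradiction. As a vector space is never the union of two proper subspaces, some $k$-linear combination of $f_1,f_2$ is divisible by neither $y$ nor $z$. We take it as $f_1$.

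List the minimal primes $P_1,P_2,\dots$ of $(q,f_1)$, starting with those that contain $z$. If $z\in P_j$, then $P_j=(z,\pi)$ for an irreducible factor $\pi$ of $f_1$ modulo $z$; let $w_j$ be the product of the other distinct irreducible factors. If $z\notin P_j$, then $P_j=(y,\pi)$ for an irreducible factor $\pi$ of $f_1$ modulo $y$; let $w_j$ be $z$ times the product of the other distinct irreducible factors. In both cases $\deg w_j\leq n+1$, and $w_j$ lies in $P_1,\dots,P_{j-1}$ but not in $P_j$.

Now go through the primes in order. If $f_4\in P_j$, choose $f\in\{f_2,f_3\}$ and a variable $x$, both outside $P_j$. Add $x^ew_jf$ to $f_4$, where $e=2n+4-\deg w_jf\geq0$. This moves $f_4$ out of $P_j$ and does not change it modulo the earlier primes. At the end, $f_4$ is regular modulo $(q,f_1)$.

\medskip
\noindent\textbf{Step 2:} The link $I=(q,f_1,f_4):J$ has a minimal Koszul relation.

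No minimal syzygy of $J$ of degree less than $2n+6$ involves $f_4$, so the Koszul relation between $q$ and $f_4$ is minimal. By both parts of Proposition \ref{Ferrand}, $I$ has the resolution
\[
0\to\begin{matrix}R(-2n-4)\\ \oplus\\ R(-2n-6)\end{matrix}
\to\begin{matrix}R(-3)\oplus R(-n-1)\\ \oplus\\ R(-n-4)\oplus R(-2n-3)\\ \oplus\\ R(-2n-5)^2\end{matrix}
\to\begin{matrix}R(-2)^2\oplus R(-n)\\ \oplus\\ R(-n-3)\\ \oplus\\ R(-2n-4)\end{matrix}
\to I\to0,
\]
which is minimal because consecutive terms share no shift. Let $q,q',g_1,g_2$ be the generators of degrees $2,2,n,n+3$. The $g_2$-coordinate of the syzygy of degree $n+4$ is a linear form, and it divides $q$ and $q'$ by Remark \ref{Koszul}. If the Koszul relation between $g_1$ and $g_2$ were not minimal, this form would also divide $g_1$, and hence $f_1\in(q,q',g_1)$. But $q$ and $f_1$ are coprime. So the relation is minimal, and $g_1,g_2$ is a regular sequence.

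\medskip
\noindent\textbf{Step 3:} At most two more links lead to a complete intersection.

By homogeneous prime avoidance, some form $g\in I$ is regular on $A=R/(g_1,g_2)$. Proposition \ref{Ferrand}.ii gives
\[
K:=(g_1,g_2,g):I=(g_1,g_2,u,v),\qquad \deg u=\deg g-1,\quad \deg v=\deg g-3.
\]
We compute in $A$. Since $g\in K$ and $KIA\subseteq gA$, comparing degrees gives linear forms $\ell,\ell_1,\ell_2$ and a quadratic form $w$ with
\[
g=\ell u+wv,\qquad uq=\ell_1g,\qquad uq'=\ell_2g,\qquad vq=vq'=0.
\]
Multiplying the first equation by $q$ or $q'$ and cancelling $g$, we get $q=\ell\ell_1$ and $q'=\ell\ell_2$. As $A$ and $R$ agree in degree $2$, the forms $\ell_1,\ell_2$ are linearly independent. Multiplying the two middle equations by $v$ and cancelling $g$, we get $\ell_1v=\ell_2v=0$.

Therefore every minimal prime of $(g_1,g_2)$ other than $P=(\ell_1,\ell_2)$ contains $v$. Such a prime does not contain $u$, because $K$ has grade $3$. If $P$ is itself a minimal prime of $(g_1,g_2)$ and contains $u$, then $v\notin P$, and we replace $u$ by $u+x^2v$ for a variable $x\notin P$. Now $g_1,g_2,u$ is a regular sequence. If it generates $K$, we are done. Otherwise the link $(g_1,g_2,u):K$ is unmixed of height $3$ and contains $P$. Its image in the factorial ring $R/P$ is unmixed of height $1$, hence principal. So this link is a complete intersection.
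\end{proof}

For the rest of the section, $N=3$ and $k$ is infinite.

\begin{defn}\label{class}
For an integer $d$ with $3\leq d\leq n+1$, put
\[
p=d+n+1\qquad\text{and}\qquad r=2d-n-1.
\]
An ideal $I$ satisfies $(\star_d)$ if
\begin{enumerate}[i.]
\item $h_I(i)=\min\{2i+1,\ 2d-1,\ 3d-i\}$ for $0\leq i\leq p$, and $h_I(p+1)=h_I(p)$;
\item $h_I(3n+3)=0$; and
\item the socle of $R/I$ is zero in all degrees less than $p-1$.
\end{enumerate}
\end{defn}

Condition i. says that the Hilbert function begins as follows. The flat steps are what obstruct a decrease in type.
\[
\begin{array}{c|ccccccccccc}
i&0&1&\cdots&d-1&d&d+1&d+2&\cdots&p-1&p&p+1\\ \hline
h_I(i)&1&3&\cdots&2d-1&2d-1&2d-1&2d-2&\cdots&r+1&r&r
\end{array}
\]

\begin{lem}\label{start}
An ideal $J$ satisfying $(\star)$ satisfies $(\star_{n+1})$.
\end{lem}

\begin{proof}
The resolution (\ref{J res}) gives
\[
H_J\equiv\frac{1+t-2t^{n+1}-t^{n+3}}{(1-t)^2}+t^{2n+3}\pmod{t^{2n+4}},
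\]
which is condition i. Its last term shows that the socle degrees are $2n+1$, $2n+4$, and $3n+2$, which gives ii. and iii.
\end{proof}

\begin{lem}\label{basic}
Suppose $I$ satisfies $(\star_d)$.
\begin{enumerate}[i.]
\item We have $0<r\leq d$, and $r=d$ only if $d=n+1$.
\item We have $h_I(i)\leq r$ for $i\geq p$, and $h_I(i)\leq 2d-1$ for all $i$.
\item Every complete intersection in $I$ has type at least $(2,d,p+2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $r=h_I(p)\geq0$ and $d-r=n+1-d$. If $r=0$, the socle of $R/I$ is the one-dimensional space $(R/I)_{p-1}$. Then $R/I$ is Gorenstein and $h_I$ is symmetric, although $h_I(1)=3$ and $h_I(p-2)=2$. This proves i. Part ii. follows from Lemma \ref{small}.i with $j=p$.

For iii., the Hilbert function shows that $I$ contains a quadric $q$ and agrees with $(q)$ in degrees less than $d$. This bounds the first two entries of the type. The third is at least $p+2$ by Lemma \ref{small}.iii with $j=p$.
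\end{proof}

\section{Proof of the Main Theorem}

In this section we show that the conditions of Definition \ref{class} persist along a sequentially bounded chain. We first state the result for one double link and deduce the theorem from it.

\begin{prop}\label{stable}
Let $N=3$ and let $k$ be infinite. Suppose $I$ satisfies $(\star_d)$, and let $C\subseteq I$ be a complete intersection. If $d\leq n$, assume that $C$ contains a quadric. Put $K=C:I$, let $D\subseteq K$ be a complete intersection with $\type(D)\leq\type(C)$, and put $\delta=\sigma(C)-\sigma(D)$. Then $D:K$ satisfies $(\star_{d-\delta})$. Moreover, if $\delta>0$, then $C$ contains a quadric.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}.ii]
Suppose (\ref{chain}) is a sequentially bounded chain from $I_0=J$ to a complete intersection. Field extension preserves links and Betti numbers, so we may assume $k$ is infinite. All the rings $R/I_j$ and $R/C_j$ are Cohen--Macaulay of dimension $N-3$, so we may factor out $N-3$ linear forms that form a regular sequence on each of them. This preserves types and Betti numbers. It also preserves the links: we have $\overline{I_{j+1}}\subseteq\overline{C_j}:\overline{I_j}$, and both ideals have colength $e(R/C_j)-e(R/I_j)$, where $e$ denotes multiplicity. Thus we may assume $N=3$.

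Extend the chain formally by $C_s=I_s$, $I_{s+1}=R$, and $C_{s+1}=I_{s+2}=\m$. We still have $C_j\subseteq I_j$ and $I_{j+1}=C_j:I_j$. The types are still non-increasing, because $C_{s-1}\subseteq I_s$ implies $\type(I_s)\leq\type(C_{s-1})$ by Krull's height theorem.

We claim that each $I_{2j}$ satisfies $(\star_d)$ for some $d$, and that if $d\leq n$, then some $C_i$ with $i<2j$ contains a quadric. For $j=0$ this is Lemma \ref{start}. Once some $C_i$ contains a quadric, so does every later one, and hence Proposition \ref{stable} gives the inductive step. But one of $I_{s+1}=R$ and $I_{s+2}=\m$ has even index, and neither satisfies any $(\star_d)$. This contradiction shows that $J$ is not SBL.
\end{proof}

It remains to prove the proposition. Let $I$, $C$, and $K$ be as in its statement. By Lemma \ref{duality}.ii, the socle condition on $I$ is equivalent to
\begin{equation}\label{gens}
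K=C+K_{\leq\tau},\qquad\text{where }\tau=\sigma(C)-p+1.
\end{equation}
The following lemma is the heart of the proof.

\begin{lem}\label{drop}
Let $c$ be any entry of $\type(C)$, and let $a\leq b$ be the other two. If $K$ contains a complete intersection $E$ with degrees $a,b,c-1$, then $a=2$ and $b\geq p+2$.
\end{lem}

\begin{proof}
Put $L=E:K$, and let $w(i)$ be the coefficient of $t^i$ in $[a][b]$. By (\ref{single}),
\begin{equation}\label{hL}
h_L(i-1)=h_I(i)-w(i).
\end{equation}
Here $w(i)=\min\{i+1,\,a,\,a+b-1-i\}$ for $0\leq i\leq a+b-1$, and $w(i)=0$ for larger $i$. By Lemma \ref{basic}.iii we have $a\geq2$ and $b\geq d$. There are two cases to exclude.

\medskip
\noindent\textbf{Case 1:} $a\geq3$. Then $h_L(1)=5-3=2$, so $L$ contains a linear form $\ell$, and $h_L(i-1)\leq i$ for all $i\geq1$. Taking $i=d-1$ in (\ref{hL}) gives $a\geq w(d-1)\geq d$.

If $b=d$, then $a=d$ and $h_L(d)=(2d-1)-(d-2)=d+1$. This forces $L_d\subseteq(\ell)$, which is impossible because $E\subseteq L$ contains two coprime forms of degree $d$. So $b>d$, and
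\[
h_L(b-1)=h_I(b)-(a-1)\leq(2d-1)-(d-1)\leq b-1.
\]
By Lemma \ref{small}.i, $h_L$ is non-increasing from degree $b-2$ on. Since $w$ decreases strictly from $b-1$ to $a+b-1$, we obtain
\[
h_I(b-1)>h_I(b)>\dots>h_I(a+b-1).
\]
But $b-1\geq d$, while $h_I(d)=h_I(d+1)$ and $h_I(p)=h_I(p+1)$. Two possibilities remain.
\begin{itemize}
\item $d+1\leq b-1$ and $a+b-1\leq p$. Then $d\leq a\leq n$, so $C$ contains a quadric by hypothesis. Hence $\type(C)=(2,a,b)$ with $b<p$, contrary to Lemma \ref{basic}.iii.
\item $b-1\geq p+1$. Then $d\leq a\leq h_I(b-1)\leq r$, so $d=n+1$ by Lemma \ref{basic}.i. Now $a+b-2\geq d+p=3n+3$ and $h_I(a+b-2)>0$, contrary to $h_I(3n+3)=0$.
\end{itemize}

\medskip
\noindent\textbf{Case 2:} $a=2$ and $b\leq p+1$. The nonzero values of $w$ are now $1,2,\dots,2,1$, ending in degree $b$, and $\tau=b+c-p$. Lemma \ref{basic}.iii gives $c\geq p+2$.
\begin{itemize}
\item $b\in\{p,p+1\}$. Then $w(p)>w(p+1)$, so $h_L(p-1)<h_L(p)\leq r\leq p$. This contradicts Lemma \ref{small}.i.

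\item $b=p-1$. By (\ref{hL}), the values of $h_L$ in degrees $b-3,b-2,b-1$ are $r+1,r,r$, and $r\leq d\leq b-1$. By Lemma \ref{small}.ii, the socle of $R/L$ is nonzero in degree $b-3$. Hence $K$ has a minimal generator of degree $\sigma(E)-(b-3)=c+1$. But $\tau=c-1$, so (\ref{gens}) shows that $K$ is generated in degrees at most $c$.

\item $b\leq p-2$. Since $b<\tau<c$, it follows from (\ref{gens}) that the generator of $E$ of degree $c-1$ lies in $K_{\leq\tau}$. By Lemma \ref{replace}, $K$ contains a complete intersection $E'$ with degrees $2,b,\tau$. For $L'=E':K$, formula (\ref{single}) reads
\[
t^{p-b}H_{L'}=H_I-[2][b][p-b].
\]
The two highest terms of $[2][b][p-b]$ are $3t^{p-2}+t^{p-1}$. Thus $h_{L'}(b-2)=r-1$ and $h_{L'}(b-1)=r$, and Lemma \ref{small}.i forces $r\geq b$. As $r\leq d\leq b$, we get $r=b=d=n+1$, and so $p-b=d$. The coefficient of $t^d$ in $[2][d][d]$ is $2d-1=h_I(d)$. Hence $h_{L'}(0)=0$ and $L'=R$, contrary to $h_{L'}(b-1)=r>0$.\qedhere
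\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Let $I'=D:K$, let $\type(C)=(a_1,a_2,a_3)$, and let $D$ have generators $g_1,g_2,g_3$ with $\deg g_i=a_i-\delta_i$ and $\delta_i\geq0$. Call an index $i$ \textit{lowerable} if $K$ contains a complete intersection whose degrees are those of $C$ with $a_i$ replaced by $a_i-1$. By Lemma \ref{replace}, the index $i$ is lowerable if $\delta_i>0$. By the same lemma, it is lowerable if $g_i$ lies in $\m K$ modulo the other two generators of $D$.

\medskip
\noindent\textbf{Step 1:} The Hilbert function. If $\delta=0$, then $H_{I'}=H_I$ by (\ref{double}), so assume $\delta>0$. Since $a_2\geq d\geq3$, Lemma \ref{drop} shows that $\delta_1=0$ and $a_1=2$. In particular, $C$ contains a quadric. The lemma also shows that $a_3\geq p+2$ if $\delta_2>0$, and that $a_2\geq p+2$ if $\delta_3>0$. Therefore
\begin{align*}
H_C-t^{\delta}H_D&=\frac{1+t}{(1-t)^2}\Bigl(1-t^{\delta}-t^{a_2}(1-t^{\delta_3})-t^{a_3}(1-t^{\delta_2})\Bigr)\\
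&\equiv\frac{(1+t)(1-t^{\delta})}{(1-t)^2}\pmod{t^{p+2}},
\end{align*}
and (\ref{double}) becomes
\[
h_{I'}(i-\delta)=h_I(i)-\min\{2i+1,\,2\delta\}\qquad\text{for }0\leq i\leq p+1.
\]
Taking $i=p$ gives $2\delta\leq r$, that is, $2(d-\delta)\geq n+1$. So $d-\delta\geq3$. For $0\leq j\leq p+1-\delta$ we have $h_{I'}(j)=h_I(j+\delta)-2\delta$, which is condition i. of $(\star_{d-\delta})$.

Since $[a_i]\geq t^{\delta_i}[a_i-\delta_i]$ coefficientwise, $H_C-t^\delta H_D$ has no negative coefficient. Hence $h_{I'}(3n+3)\leq h_I(3n+3+\delta)=0$, which is condition ii.

\medskip
\noindent\textbf{Step 2:} The socle. We have $\sigma(D)-(p-\delta)+1=\tau$, so condition iii. of $(\star_{d-\delta})$ is equivalent to $K=D+K_{\leq\tau}$. Fix $j>\tau$, and let $S=\{i:a_i=j\}$. By (\ref{gens}),
\[
\dim_k(K/\m K)_j\leq\#S.
\]
For $i\in S$, the other two entries of $\type(C)$ have sum $\sigma(C)+3-j\leq p+1$, so $i$ is not lowerable by Lemma \ref{drop}. Hence the forms $g_i$ with $i\in S$ have degree $j$ and are linearly independent modulo $\m K$. They therefore span $(K/\m K)_j$. As this holds for every $j>\tau$, we conclude that $K=D+K_{\leq\tau}$.
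\end{proof}

\begin{rem}
The proof shows that no ideal satisfying $(\star_{n+1})$ is SBL, whatever its Betti table. The socle condition cannot be omitted. By \cite[Section 5]{K22}, the ideal
\[
(x^2,\ y^{2n+1},\ z^{2n+4},\ y^nz,\ xy^{n-1}z,\ xyz^{n+1})\subseteq k[x,y,z]
\]
is SBL and has the Hilbert function prescribed by $(\star)$. Its quotient has the socle element $xy^{n-2}z^n$, of degree $2n-1$, whereas $(\star_{n+1})$ allows no socle below degree $2n+1$.
\end{rem}

\appendix
\section{Regular Sequences and Small Hilbert Functions}

In this appendix $N=3$ and $k$ is infinite. Both lemmas are well known. In particular, Lemma \ref{small}.ii is a familiar obstruction in the theory of level algebras (see \cite{GHMS07}).

\begin{lem}\label{replace}
Let $(g_1,g_2,g_3)$ be a complete intersection contained in an ideal $K$, with its generators in any order, and let $j\geq1$. If $g_3\in(g_1,g_2)+K_{\leq j}$, then $g_1,g_2,g$ is a regular sequence for some $g\in K_j$. In particular, the degrees of a complete intersection in $K$ can be raised at will.
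\end{lem}

\begin{proof}
An associated prime of $(g_1,g_2)$ contains neither $K_{\leq j}$ nor $\m$, so it does not contain $K_j$. Since $k$ is infinite, some element of $K_j$ avoids all these primes.
\end{proof}

We use the following special cases of two classical theorems (see also \cite[Sections 4.2 and 4.3]{BH98}). Let $I$ be an ideal and $j\geq1$ an integer with $h_I(j)\leq j$.
\begin{itemize}
\item \textit{Green's restriction theorem} \cite{Gr89}: for a general linear form $\ell$, we have $(R/(I,\ell))_j=0$.
\item \textit{Gotzmann's persistence theorem} \cite{Go78}: if $I=I_{\leq j}$ and $h_I(j+1)=h_I(j)$, then $h_I(i)=h_I(j)$ for all $i\geq j$.
\end{itemize}

\begin{lem}\label{small}
Let $I$ be an ideal and $j\geq1$ an integer with $h_I(j)\leq j$.
\begin{enumerate}[i.]
\item We have $h_I(j-1)\geq h_I(j)\geq h_I(j+1)\geq\cdots$.
\item If $h_I(j-2)>h_I(j-1)=h_I(j)$, then the socle of $R/I$ is nonzero in degree $j-2$.
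\item If $h_I(j)=h_I(j+1)>0$, then $I_{\leq j+1}$ has grade less than $3$.
\end{enumerate}
\end{lem}

\begin{proof}
By Green's theorem, multiplication by a general linear form $\ell$ maps $(R/I)_{i-1}$ onto $(R/I)_i$ for all $i\geq j$. This proves i.

In ii., multiplication by $\ell$ is therefore injective on $(R/I)_{j-1}$, while it kills some nonzero $s\in(R/I)_{j-2}$. For each variable $x$ we have $\ell xs=0$, and so $xs=0$.

For iii., apply i. to $I'=I_{\leq j}$ to get $h_I(j+1)\leq h_{I'}(j+1)\leq h_{I'}(j)=h_I(j)$. Equality holds throughout, so $I_{\leq j+1}=I'$. By Gotzmann's theorem, $R/I'$ is nonzero in every degree.
\end{proof}

\end{document}
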